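# Bounded Tree Edit Distance Without a Kernel

Claude

*Autonomous unpublished manuscript*

## Abstract

The *tree edit distance* of two labeled ordered forests is the least total cost of node insertions, deletions, and relabelings that turn one into the other. Kociumaka and Shahali [ESA'25] showed that, for forests with $n$ nodes and normalized weights obeying the triangle inequality, the distance $k$ can be computed deterministically in $O(n+k^6\log k)$ time. Their proof applies and then reworks the universal kernel of Das, Gilbert, Hajiaghayi, Kociumaka, and Saha [STOC'23].

We give a short, self-contained proof of the same theorem that never modifies the input forests. A greedy procedure finds pieces that can be matched exactly, and a single exchange lemma justifies matching them. What remains is a shortest-path computation in an acyclic graph with $O(k^5)$ edges. The only outside tool is constant-time comparison of substrings.

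## 1 Introduction

Edit distance compares two strings by the cheapest way of rewriting one into the other. For hierarchical data, such as parse trees or RNA secondary structures, the edits should respect the hierarchy. This leads to tree edit distance [S77, T79], where one inserts, deletes, and relabels the nodes of an ordered forest.

For forests with $n$ nodes, the running time went from $O(n^6)$ [T79] through $O(n^4)$ [ZS89] and $O(n^3\log n)$ [K98] to $O(n^3)$ [DMRW10]. With arbitrary weights, the problem is equivalent to All-Pairs Shortest Paths [BGMW20, NPSVXY25], so a truly subcubic algorithm is not expected.

**Bounded Tree Edit Distance.** Much more is possible when the distance $k$ is small. For unit weights, Touzet [T05] obtained $O(nk^3)$ time, Akmal and Jin [AJ21] obtained $O(nk^2\log n)$, and Das et al. [DGHKSS22] obtained $\tilde O(n+k^{15})$. Das et al. [DGHKS23] then gave a linear-time *kernel*, which replaces the input by equivalent forests of size $O(k^5)$. It yields $O(n+k^7\log k)$ time for unit weights and $O(n+k^{15})$ time for general ones. Kociumaka and Shahali [KS25] reduced both bounds to $O(n+k^6\log k)$.

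**Our Results.** We give a simpler proof of their theorem.

> **Theorem 1.1.** Let $F$ and $G$ be labeled forests with $n$ nodes in total, and let $w$ be a normalized weight function that satisfies the triangle inequality and is given by an oracle. Then $k=\mathsf{ted}^w(F,G)$ can be computed deterministically in $O(n+k^6\log k)$ time.

The proof in [KS25] starts from the kernel of [DGHKS23]. It matches pieces of $F$ with pieces of $G$ by a dynamic program, merges adjacent pieces, and replaces each piece by an equivalent one while tracking its periodic parts. It then runs an accelerated version of Klein's algorithm. Much of this work serves to make the rewriting of the forests sound. We leave the forests intact and restrict the alignments that we examine. This brings three simplifications.

1. **No matching between pieces is needed.** We only ask whether a piece of $F$ has zero, one, or several nearby occurrences in $G$. One greedy procedure, based on this count, produces all our decompositions.
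2. **No equivalent pieces are needed.** We *freeze* a piece by requiring that it be matched exactly, and we let the dynamic program choose the occurrence. One exchange lemma then covers subforests and contexts, whether periodic or not.
3. **The dynamic program is a shortest-path computation.** Freezing a piece and skipping a periodic fragment both amount to replacing part of a graph by a few edges.

Section 3 computes the distance from a *plan* that says what to freeze and what to skip. Section 4 shows which pieces can be frozen, and Section 5 constructs a small plan.

**Related Work.** Several ingredients are inherited, although we prove all of them here.

- Pieces, nearby occurrences, the two kinds of periodicity, and the view of a context as a string come from [DGHKSS22, DGHKS23].
- Our exchange lemma isolates the rerouting idea behind [DGHKS23, Lemmas 3.7 and 3.12]. The crossing argument for big nodes in Lemma 4.4 also appears there and in [KS25].
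- Skipping periodic fragments by min-plus powers is the key idea of [KS25], with a precursor for strings in [CKW23]. The target of $O(k^4)$ nodes and $O(k^3)$ periodic fragments, and the restriction of forest alignments to a diagonal band [U85], also follow [KS25].
- Our graph encodes the recurrence of [ZS89]; see [NPSVXY25] for a related graph. We evaluate it with the heavy-child idea of [K98].
- Greedy matching by substring comparisons goes back to [LV88]. A related decomposition of forests is used for approximation in [DGHKS25].

Recently, Hu, Kociumaka, Nogler, and Saha [HKNS26] gave a dynamic algorithm for unit weights with $\tilde O(k^7)$ amortized update time. To our knowledge, [KS25] contains the only previous proof of Theorem 1.1.

## 2 Preliminaries

We write a forest as a balanced string of labeled parentheses, indexed from $0$. A node $u$ has its opening parenthesis at position $o(u)$ and its closing parenthesis at position $c(u)$. These two positions are *mates*. The node *contains* the positions in $[o(u)..c(u)]$, and $\mathsf{size}(u)=c(u)-o(u)+1$. A fragment is *balanced* if it is closed under taking mates. A string $S$ has *period* $p\ge1$ if $S[i]=S[i+p]$ whenever both characters exist. We assume that $F$ and $G$ are nonempty, the other case being trivial.

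As the linear-time string routines in [DGHKS23, KS25] also require, labels are integers bounded by a polynomial in $n$. Weights can be added and compared in constant time. We use one standard result, obtained from a suffix tree and lowest common ancestor queries.

**Fact 2.1** ([F97, HT84])**.** *After $O(n)$-time deterministic preprocessing, any fragment of $F$ can be tested for equality with any fragment of $G$ in $O(1)$ time.*

### 2.1 Forest Alignments and Tree Edit Distance

A weight function $w:(\Sigma\cup\{\varepsilon\})^2\to\mathbb R_{\ge0}$ is *normalized* if $w(a,a)=0$ and $w(a,b)\ge1$ for $a\ne b$. For parentheses $\alpha$ and $\beta$, either of which may be $\varepsilon$, let $\tilde w(\alpha,\beta)$ be half the weight of their labels.

An *alignment* is a lattice path from $(0,0)$ to $(|F|,|G|)$ with three kinds of steps:

- $(x,y)\to(x+1,y)$ *deletes* $F[x]$, at cost $\tilde w(F[x],\varepsilon)$;
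- $(x,y)\to(x,y+1)$ *inserts* $G[y]$, at cost $\tilde w(\varepsilon,G[y])$;
- $(x,y)\to(x+1,y+1)$ *aligns* the pair $(x,y)$, at cost $\tilde w(F[x],G[y])$.

Whenever $(x,y)$ is aligned, the mate of $x$ must be aligned with the mate of $y$. As in [KS25], $\mathsf{ted}^w(F,G)$ is the least cost of an alignment. Every set of pairs that is increasing in both coordinates and closed under mates is the set of aligned pairs of some alignment, and it determines the cost.

Until Section 6, $k$ is a positive integer threshold. Let $\mathsf{ted}^w_{\le k}(F,G)$ be the distance if that is at most $k$, and $\infty$ otherwise. An alignment is *cheap* if it costs at most $k$. An *edit* is a deletion, an insertion, or a step aligning unequal characters. Each edit costs at least $1/2$. Hence a cheap alignment has at most $2k$ edits and stays in the band $|x-y|\le2k$.

### 2.2 Pieces and Occurrences

A *subforest* is a nonempty balanced fragment of $F$. A downward path from a node $u$ to a node $u'$, possibly with $u=u'$, spans the *context*
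$$\langle u,u'\rangle=[o(u)..o(u')]\cup[c(u')..c(u)].$$
The path is its *spine*, and the balanced fragment strictly between $o(u')$ and $c(u')$ is its *hole*. We identify a single node $u$ with $\langle u,u\rangle$. A *subcontext* is spanned by a subpath of the spine.

Subforests and contexts are *pieces*. We regard them as sets of positions, and they are closed under mates. A context has the two *blocks* displayed above, while an interval is a single block.

**Definition 2.2.** An *occurrence* of an interval or context $P$ is a map $\varphi$ from $P$ to the positions of $G$ such that:

- on each block, $\varphi$ is a shift by an amount in $[-2k..2k]$;
- $G[\varphi(x)]=F[x]$ for all $x\in P$;
- if $P=\langle u,u'\rangle$, then $\varphi(o(u'))$ and $\varphi(c(u'))$ are mates.

An alignment *follows* $\varphi$ if it aligns every $x\in P$ with $\varphi(x)$.

An occurrence of a piece is increasing and preserves mates, and it maps a spine to a downward path of $G$. An occurrence is determined by the image of any one position of an interval, or of any one spine node of a context. This has two consequences. First, distinct occurrences restrict to distinct occurrences of a subinterval or subcontext. Second, Fact 2.1 lets us list all occurrences of $P$ in $O(k)$ time.

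**Lemma 2.3.** *Among any $2k+1$ pairwise disjoint intervals or contexts, a cheap alignment follows an occurrence of at least one.*

*Proof.* Charge an edit that starts at a vertex $(x,y)$ to the position $x$. One of the sets receives no charge. Each of its blocks is then matched along a diagonal of the band, and the alignment preserves mates. ∎

A node $u$ of $F$ is *big* if $\mathsf{size}(u)>4k$, and *small* otherwise. A node $v$ of $G$ is *near* $u$ if $|o(u)-o(v)|\le2k$ and $|c(u)-c(v)|\le2k$. Cheap alignments and occurrences map nodes to near nodes.

**Observation 2.4.** *If $u$ is big, then all nodes near $u$ or near an ancestor of $u$ lie on one downward path of $G$.*

*Proof.* Every such node $v$ contains the position $o(u)+2k$, because $o(v)\le o(u)+2k\le c(u)-2k\le c(v)$. ∎

## 3 $O(n+mk^2\log n)$-Time Algorithm for a Given Plan

In this section, we compute the distance using advice of the following form.

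**Definition 3.1.** A *repeat* is a subforest $F[l..r)=R^e$, with $R$ balanced and $|R|\le4k$, such that the fragment $G[l-2k..r+2k)$ exists and has period $|R|$.

A *plan* is a partition of the positions of $F$ into *items*. Each item is an *explicit node*, a *frozen piece*, or a repeat. The *size* of a plan counts each repeat $k$ times and every other item once. A plan is *safe* if, provided that $\mathsf{ted}^w(F,G)\le k$, some optimal alignment follows an occurrence of every frozen piece.

> **Theorem 3.2.** Given a safe plan of size $m$, one can compute $\mathsf{ted}^w_{\le k}(F,G)$ in $O(n+mk^2\log n)$ time.

We assume $\big||F|-|G|\big|\le2k$, since otherwise the answer is $\infty$.

### 3.1 The Graph of a Plan

The *extent* of an item is the item together with its hole, if it has one. A *region* is a concatenation of zero or more consecutive extents. Since the items are disjoint and closed under mates, $F$ and all holes of items are regions.

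Call $x$ a *column* if some item has a block of the form $[x..x')$ or $[x'..x)$. The acyclic graph $\Gamma$ has a vertex $(x,y)$ for every column $x$ and every $y\in[0..|G|]$ with $|x-y|\le2k$. It has the following edges, whenever both endpoints exist.

1. All insertion steps, with their costs.
2. The deletion steps of the parentheses of explicit nodes, with their costs.
3. For a frozen context $\langle u,u'\rangle$ and each occurrence mapping $u,u'$ to $v,v'$, a *jump* $(o(u),o(v))\to(c(u)+1,c(v)+1)$. Its cost is the weight of relabeling $u$ to $v$ plus
$$\mathrm{dist}_\Gamma\big((o(u')+1,o(v')+1),\,(c(u'),c(v'))\big).$$
An explicit node $u=u'$ has such a jump for every node $v=v'$ near it.
4. For a frozen subforest $F[l..r)$ and each occurrence with shift $d$, an edge $(l,l+d)\to(r,r+d)$ of cost $0$.
5. For a repeat $F[l..r)$, an edge from each vertex of column $l$ to each vertex of column $r$. Its cost is the corresponding distance in $\Gamma_0$, the graph of the plan in which all nodes are explicit.

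Costs may be infinite. The cost of a jump depends only on edges within the hole, so the definition is not circular.

An item *owns* the edges defined for it and the insertion edges in its columns. A repeat owns $O(k^2)$ edges and any other item owns $O(k)$, so $\Gamma$ has $O(mk)$ edges.

**Lemma 3.3.** *The distance from $(0,0)$ to $(|F|,|G|)$ in $\Gamma$ is at least $\mathsf{ted}^w(F,G)$. It is at most the cost of any cheap alignment that follows an occurrence of every frozen piece.*

*Proof.* Every edge of finite cost expands recursively into a lattice path of the same cost whose aligned pairs are closed under mates. This proves the first claim.

For the second claim, let $\mathcal A$ be such an alignment, and let $F[l..r)$ be a region. We show that each subpath of $\mathcal A$ from column $l$ to column $r$ costs at least the distance between its endpoints. We argue by induction on $r-l$, first for $\Gamma_0$ and then for $\Gamma$.

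Insertions in the columns that bound the extents are edges of type 1. It therefore suffices to treat one extent, from the last vertex of $\mathcal A$ in its first column to the first vertex of $\mathcal A$ in its last column.

- For a deleted explicit node, use two edges of type 2 and induction on the hole.
- For an aligned explicit node or a frozen context, use a jump and induction on the hole.
- For a frozen subforest, use an edge of type 4.
- For a repeat, use an edge of type 5 and the statement for $\Gamma_0$. ∎

### 3.2 Computing the Distances

The *table* of a region $F[l..r)$ is the $O(k)\times O(k)$ matrix of distances from column $l$ to column $r$. A *sweep* is the usual linear-time computation of distances from one source, or to one target, in an acyclic graph.

**Lemma 3.4.** *Suppose that the items of a nonempty region own $E$ edges. Given the costs of the edges of type 5, its table can be computed in $O(kE\log n)$ time.*

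*Proof.* Let $X=F[l..r)$ be the region. For each extent of the concatenation forming $X$, recursively compute the table of its hole, if it has one. An empty hole takes $O(k^2)$ time, charged to its item. The costs of all edges within $X$ are now known.

Choose a longest extent of $X$. If it has no hole, sweep $X$ once from each vertex of column $l$. Otherwise, let $X'=F[l'..r')$ be its hole, and proceed in two phases.

1. For each vertex $t$ of column $r'$, take the distances from column $l'$ to $t$ from the table of $X'$, and sweep backward to column $l$. This gives the distances from column $l$ to $t$. Indeed, an edge within $X$ that skips column $l'$ is a jump over $X'$, and it lands beyond column $r'$.
2. For each vertex $s$ of column $l$, sweep forward to column $l'$. Take the distances from $s$ to column $r'$ from the first phase, and continue the sweep to column $r$, including the jumps over $X'$. This is correct because no edge leads from a column strictly between $l'$ and $r'$ to a column beyond $r'$.

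Each of the $O(k)$ sweeps reads only edges owned by items of $X$ outside $X'$. Thus an item is read for the innermost region of the recursion that contains it, and for regions in which it lies in an extent other than the chosen one. Such an extent has at most half the length of its region. Hence each item is read for $O(\log n)$ regions. ∎

*Proof of Theorem 3.2.* Consider a repeat $F[l..r)=R^e$. Since $R$ is balanced, no edge of $\Gamma_0$ within the repeat skips a column $l+i|R|$. The subgraph between two consecutive such columns depends only on $R$ and on
$$G\big[\,l+i|R|-2k\;..\;l+(i+1)|R|+2k\,\big),$$
and this string is the same for all $i\in[0..e)$. So all copies of $R$ have the same table $D$, with rows and columns indexed by $y-x$. The costs of the edges of the repeat are the entries of the $e$-th min-plus power of $D$.

Lemma 3.4, applied to one copy of $R$ in $\Gamma_0$, gives $D$ in $O(k^3\log n)$ time. Repeated squaring gives the power within the same bound. There are at most $m/k$ repeats, so they take $O(mk^2\log n)$ time in total.

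Now apply Lemma 3.4 to $F$ in $\Gamma$, with $E=O(mk)$. Return the distance from $(0,0)$ to $(|F|,|G|)$ if it is at most $k$, and $\infty$ otherwise. By Lemma 3.3 and safety, this is $\mathsf{ted}^w_{\le k}(F,G)$. ∎

## 4 Rigid Pieces

In this section, we identify pieces that can be frozen.

**Definition 4.1.** An alignment *touches* an occurrence $\varphi$ of a piece $P$ if every block of $P$ has a position $b$ such that the alignment visits the vertex $(b,\varphi(b))$. The piece is *rigid* if every cheap alignment touches some occurrence of it.

The next lemma is our only use of the triangle inequality.

**Lemma 4.2 (Exchange).** *Suppose that an alignment $\mathcal A$ touches an occurrence $\varphi$ of a piece $P$. Then some alignment of no greater cost follows $\varphi$ and retains every pair $(x,y)$ of $\mathcal A$ with $x\notin P$ and $y\notin\varphi(P)$.*

*Proof.* Discard the pairs with $x\in P$ or $y\in\varphi(P)$, and add the pairs $(x,\varphi(x))$ for $x\in P$. The new set is closed under mates, because $P$ and $\varphi(P)$ are.

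Consider a block $B$ touched at $b$. Every pair $(x,y)$ of $\mathcal A$ satisfies
$$x<b\iff y<\varphi(b).\tag{1}$$
A retained pair therefore lies either before both $B$ and $\varphi(B)$, or after both. So the new set is increasing and defines an alignment.

To compare the costs, define the *saving*
$$\gamma(\alpha,\beta)=\tilde w(\alpha,\varepsilon)+\tilde w(\varepsilon,\beta)-\tilde w(\alpha,\beta).$$
The cost of an alignment equals the cost of deleting $F$ and inserting $G$, minus the savings of its pairs. We have $\gamma(\alpha,\alpha)\ge0$, and the triangle inequality gives $\gamma(\alpha,\beta)\le\min\{\gamma(\alpha,\alpha),\gamma(\beta,\beta)\}$.

Split each block $[l..r)$ into $[l..b)$ and $[b..r)$. Assign each discarded pair $(x,y)$ to one resulting interval $I$ with $x\in I$ or $y\in\varphi(I)$.

Consider $I=[l..b)$; the other case is symmetric. By (1), an assigned pair with $x\notin I$ has $x<l$ and $y\in\varphi(I)$. Likewise, an assigned pair with $y\notin\varphi(I)$ has $x\in I$ and $y<\varphi(l)$. Two such pairs would cross. Hence either all pairs assigned to $I$ have $x\in I$, or all have $y\in\varphi(I)$. In both cases, they save at most $\sum_{x\in I}\gamma(F[x],F[x])$, which is what the added pairs save on $I$. ∎

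**Greedy Cuts.** Consider a sequence of consecutive characters, of consecutive sibling trees, or of nodes on a downward path. A nonempty range of the sequence spans an interval, a subforest, or a context, respectively.

For $t\in\{1,2\}$, the *$t$-cut* of the sequence proceeds in rounds. A round removes the longest prefix that has at least $t$ occurrences, called a *segment*, and then the next element, if any, called a *separator*. If no nonempty prefix qualifies, the round removes only a separator.

A separator together with the segment of its round spans a *probe*. The probes are pairwise disjoint, and each has fewer than $t$ occurrences. Extending a prefix cannot increase its number of occurrences, so a round takes $O(k\log n)$ time by binary search.

**Observation 4.3.** *Let $P$ be a piece with an occurrence $\varphi$. If $2$-cuts produce $2k+1$ disjoint probes that are subintervals of the subforest $P$, or subcontexts of the context $P$, then $P$ is rigid.*

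*Proof.* By Lemma 2.3, a cheap alignment follows an occurrence of some probe. The only occurrence of that probe is the restriction of $\varphi$, and the probe meets every block of $P$. ∎

### 4.1 Subforests

**Lemma 4.4.** *Given a subforest $H$ that has an occurrence, in $O(|H|+k^2\log n)$ time one can either certify that $H$ is rigid or partition $H$ into $O(k^2)$ nodes and $O(k)$ repeats.*

*Proof.* Let $\varphi$ be an occurrence of $H$.

Suppose first that $H$ has more than $2k$ big nodes. By Lemma 2.3, a cheap alignment aligns one of them, say $u$, with a node $v$. By Observation 2.4, the nodes $v$ and $v'=\varphi(u)$ are nested or equal, so
$$(o(v)-o(v'))\cdot(c(v)-c(v'))\le0.$$
The alignment visits $(o(u),o(v))$ and $(c(u),c(v))$, and each step changes $y-x$ by at most one. It thus visits a vertex $(x,\varphi(x))$ with $x\in[o(u)..c(u)]$. Hence $H$ is rigid.

Otherwise, removing the parentheses of the big nodes leaves at most $4k+1$ intervals. Each is a sequence of small sibling trees. Compute the $2$-cuts of these sequences, stopping if $2k+1$ separators appear in total. In that case, $H$ is rigid by Observation 4.3.

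In the remaining case, the big nodes and the separators account for $O(k^2)$ nodes, and there are at most $6k+1$ segments. It suffices to partition each segment $S$ into $O(k)$ nodes and at most one repeat. This is trivial if $|S|<20k$, so assume $|S|\ge20k$.

The segment has occurrences with two shifts $d<d'$. It therefore has period $p=d'-d\le4k$, since $F[x]=G[x+d']=F[x+p]$. Let $h(i)\ge0$ be the number of opening minus closing parentheses in $S[0..i)$. Periodicity gives
$$h(p)+h(|S|-p)=h(|S|)=0,$$
so $h(p)=0$. Thus $R=S[0..p)$ is balanced, and $S=R^eR'$ with $R'$ balanced and $|R'|<p$.

Drop $R'$, and drop $\lceil4k/p\rceil$ copies of $R$ from each end. This removes fewer than $20k$ positions and leaves a power $F[l..r)$ of $R$ with a margin of at least $4k$ on both sides within $S$. Consequently, $G[l-2k..r+2k)$ lies within $\varphi(S)$ and has period $p$. So $F[l..r)$ is a repeat. ∎

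### 4.2 Contexts

For a context $V$ with more than $8k$ spine nodes, let $V^\circ$ be the subcontext obtained by dropping the first $4k$ and the last $4k$ spine nodes. Every position within distance $4k$ of $V^\circ$ belongs to $V$.

**Lemma 4.5.** *Let $V$ be a context that has at least two occurrences and whose spine nodes are all big. If $|V|>114k^2$, then $V^\circ$ is defined and rigid, and $|V\setminus V^\circ|\le64k^2$.*

*Proof.* Let $u_1,\dots,u_q$ be the spine. By Observation 2.4, all nodes near spine nodes lie on one downward path $(v_j)$ of $G$. Every occurrence of a subcontext of $V$ thus maps $u_i$ to $v_{i+\sigma}$ for a fixed $\sigma$. Index the path so that two occurrences of $V$ have $\sigma=0$ and $\sigma=\delta\ge1$.

For $1\le i<q$, let $\lambda_i$ be the pair of strings
$$\big(F[o(u_i)..o(u_{i+1})],\ F[c(u_{i+1})..c(u_i)]\big),$$
and define $\mu_j$ in the same way from $v_j$ and $v_{j+1}$. Then $\lambda_i=\mu_i=\mu_{i+\delta}$, so the sequence $\lambda_1,\dots,\lambda_{q-1}$ has period $\delta$.

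Both $v_i$ and $v_{i+\delta}$ are near $u_i$. Hence, for $i\le j\le\min(q,i+\delta)$,
$$\mathsf{size}(u_i)-\mathsf{size}(u_j)\le\mathsf{size}(v_i)-\mathsf{size}(v_{i+\delta})\le8k.\tag{2}$$
If $q\le14k\delta$, then (2) gives $|V|=\mathsf{size}(u_1)-\mathsf{size}(u_q)+2\le114k^2$, contrary to the assumption. Therefore
$$q>14k\delta\ge8k+(2k+1)(\delta+1).$$
In particular, $V^\circ$ is defined. By (2), each of the $8k$ dropped spine nodes removes at most $8k$ positions, so $|V\setminus V^\circ|\le64k^2$.

Moreover, $V^\circ$ contains $2k+1$ disjoint subcontexts with $\delta+1$ spine nodes each. By Lemma 2.3, a cheap alignment follows an occurrence $u_i\mapsto v_{i+\sigma}$ of one of them, say $\langle u_a,u_{a+\delta}\rangle$. Both $v_a$ and $v_{a+\sigma}$ are near $u_a$, so $|\sigma|\le4k$. Hence $\mu_{i+\sigma}=\lambda_{i+\sigma}$ whenever $4k<i<q-4k$.

The equality $\lambda_i=\lambda_{i+\sigma}$ holds for the $\delta$ consecutive indices $i\in[a..a+\delta)$. By periodicity, it holds for all $i$ with $4k<i<q-4k$. So $\lambda_i=\mu_{i+\sigma}$ along the whole spine of $V^\circ$. The occurrence therefore extends, with the same two shifts, to an occurrence of $V^\circ$, which the alignment touches. ∎

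## 5 Safe Plan of Size $O(k^4)$

In this section, we combine greedy cuts with the rigidity criteria of Section 4.

> **Theorem 5.1.** In $O(n+k^4\log n)$ time, one can either certify that $\mathsf{ted}^w(F,G)>k$ or construct a safe plan of size $O(k^4)$.

*Proof.* The construction has four steps.

**Step 1: The skeleton.** Compute the $1$-cut of the characters of $F$. If $2k+1$ separators appear, stop and report $\mathsf{ted}^w(F,G)>k$. This is correct by Lemma 2.3, because the probes have no occurrences.

Otherwise, let the *skeleton* consist of the nodes that have a separator as a parenthesis, together with their ancestors. It has at most $2k$ leaves. Cutting it below its branching nodes splits it into at most $4k$ downward paths, called *chains*. The small nodes of a chain lie at its bottom, and there are at most $2k$ of them.

Consider a context spanned by part of a chain. Its blocks begin and end with parentheses of its spine, and they contain no parentheses of other skeleton nodes. Hence such contexts are disjoint whenever their spines are.

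**Step 2: Contexts with an occurrence.** In each chain, compute the $1$-cut of the sequence of big nodes. If $2k+1$ separators appear in total, stop and report $\mathsf{ted}^w(F,G)>k$ as before. Otherwise, we obtain at most $6k$ segments. Each is a context that has an occurrence.

**Step 3: Freezing contexts.** For each segment $U$ of Step 2 with more than $8k$ spine nodes, compute the $2$-cut of the spine of $U^\circ$.

- If $2k+1$ separators appear, stop this cut and freeze $U^\circ$. It is rigid by Observation 4.3.
- Otherwise, consider each of the at most $2k+1$ resulting segments $V$. If $|V|\le114k^2$, make all nodes of $V$ explicit. If not, freeze $V^\circ$, which is rigid by Lemma 4.5, and make the nodes of $V\setminus V^\circ$ explicit.

Then make explicit every skeleton node that is not yet in an item. Such a node is small, or a separator, or one of at most $8k$ spine nodes left aside in some $U$. There are $O(k^2)$ of them.

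**Step 4: The gaps.** The positions placed so far form $O(k^2)$ contexts: the frozen $U^\circ$, the segments $V$, and single skeleton nodes. The other positions thus form $O(k^2)$ maximal intervals, called *gaps*.

A gap contains no skeleton parenthesis, and it is delimited by skeleton parentheses or by the ends of $F$. A node outside the skeleton has no descendant in the skeleton, so every gap is balanced. A gap also avoids the separators of Step 1. It therefore lies within a segment of that step and has an occurrence.

Apply Lemma 4.4 to each gap $H$.

- If the lemma returns nodes and repeats, add them to the plan, with the nodes explicit.
- If it certifies that $H$ is rigid, make explicit each node with a parenthesis among the first $4k$ or the last $4k$ positions of $H$. This set is closed under taking ancestors within $H$, so the rest of $H$ consists of $O(k)$ subforests. Freeze them.

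**Size and running time.** There are $O(k^2)$ segments $V$ and $O(k^2)$ gaps, and each contributes $O(k^2)$ to the size of the plan. The frozen $U^\circ$ and the single skeleton nodes add $O(k^2)$. The total is $O(k^4)$.

Steps 1–3 perform $O(k^2)$ rounds of cutting. Step 4 applies Lemma 4.4 to $O(k^2)$ disjoint gaps. All other work is linear, so the running time is $O(n+k^4\log n)$.

**Safety.** Suppose that $\mathsf{ted}^w(F,G)\le k$, and take an optimal alignment. Apply Lemma 4.2 first to each gap certified as rigid, and then to each frozen context. The alignment stays optimal, hence cheap, so by rigidity it always touches an occurrence of the next piece.

It remains to check that no exchange undoes an earlier one on a frozen piece. An exchange on $P$ discards a pair $(x,y)$ only if $x\in P$ or $y=\varphi(x')$ for some $x'\in P$. In the latter case, $|x-x'|\le|x-y|+|y-x'|\le4k$. So the exchange affects only positions of $F$ within distance $4k$ of $P$.

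The frozen subforests of a gap are more than $4k$ away from all positions outside that gap, so they survive all later exchanges. Each frozen context has the form $W^\circ$, where $W$ is one of the segments $U$ or $V$, and these contexts $W$ are pairwise disjoint. The exchange on $W^\circ$ affects only positions of $W$, so it disturbs no other frozen context. The final alignment thus follows an occurrence of every frozen piece. ∎

## 6 Summary

> **Theorem 1.1 (restated).** Let $F$ and $G$ be labeled forests with $n$ nodes in total, and let $w$ be a normalized weight function that satisfies the triangle inequality and is given by an oracle. Then $k=\mathsf{ted}^w(F,G)$ can be computed deterministically in $O(n+k^6\log k)$ time.

*Proof.* For an integer threshold $K\ge1$, Theorems 5.1 and 3.2 compute $\mathsf{ted}^w_{\le K}(F,G)$ in $O(n+K^6\log n)$ time.

We find a suitable threshold by doubling, as in [DGHKS23, KS25]. Start with $K_0=\lceil(n/\log n)^{1/6}\rceil$, and double the threshold until the result is finite. The first trial takes $O(n)$ time. A later trial has $K\ge2K_0$, so $n\le K^6\log n$ and $\log n=O(\log K)$. It therefore takes $O(K^6\log K)$ time. It is run only after the threshold $K/2$ has failed, which means that $K<2k$. Summing the geometric series gives $O(n+k^6\log k)$ time. ∎
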